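\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\greg}{\mathfrak g^{\rm reg}}
\newcommand{\cx}{\mathbb C}
\newcommand{\sS}{\mathscr S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\eps}{\epsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Spec}{\operatorname{Spec}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the uniqueness of the open Moore-Tachikawa varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J42, 14L30, 53D20, 57K16}

\begin{abstract}
We show that an open Moore-Tachikawa variety can be recognised from an isotropic copy of the Slodowy slice inside it. This gives a short and elementary proof of Bielawski's theorem that these varieties obey the oriented Moore-Tachikawa axioms.
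\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex semisimple group, $\g$ its Lie algebra, and $\sS\subset\g$ a principal Slodowy slice. Fix a Cartan subalgebra $\h$ and a Chevalley involution $\theta$ of $G$, so that $\theta=-1$ on $\h$. The conjecture of Moore and Tachikawa \cite{MT}, in the oriented form given to it by Bielawski \cite{B}, asks for a holomorphic symplectic variety $W^{b,b'}$ for each sphere with $b$ incoming and $b'$ outgoing boundary circles, subject to these axioms:
\begin{itemize}
\item[(A)] the group $(\Sym_b\times\Sym_{b'})\ltimes G^{b+b'}$ acts on $W^{b,b'}$, and the action is Hamiltonian;
\item[(B)] if $b+b'+c+c'\geq3$, then reducing $W^{b,b'}\times W^{c,c'}$ by the diagonal of an outgoing factor of the first variety and an incoming factor of the second gives $W^{b+c-1,b'+c'-1}$;
\item[(C)] $W^{1,0}\simeq G\times\sS$ and $W^{1,1}\simeq T^\ast G$;
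\item[(D)] each invariant polynomial takes the same value on all the incoming moment maps and on the negatives of all the outgoing ones;
\item[(E)] for $b\geq1$ there is a symplectic isomorphism $\phi:W^{b,b'}\to W^{b-1,b'+1}$ which turns the last incoming factor into the last outgoing one by the rule $\phi(g.m)=\theta(g).\phi(m)$, and which commutes with the other factors.
\end{itemize}
Bielawski constructs manifolds $U^{b,b'}$, now called the open Moore-Tachikawa varieties, with $U^{1,0}=G\times\sS$. His main theorem \cite[Thm.~2.5]{B} says that they satisfy (A), (B), (D) and (E), and that $U^{1,1}$ is the open subset $G\times\greg$ of $T^\ast G$. Here $\greg$ is the set of elements whose centraliser has minimal dimension.

\medskip

In \S2 we give a simpler proof of this theorem, including the fact that $U^{b,b'}$ is a symplectic manifold. The idea is that axiom (D) forces the equivalence relation which defines $U^{b,b'}$. As a result, a Hamiltonian manifold on which one factor acts freely is isomorphic to $U^{b,b'}$ as soon as it contains a suitable copy of $\sS$ (Proposition \ref{unique}). The description of $U^{1,1}$, axiom (B) and axiom (E) are three instances of this statement. In none of them do we have to check that a map is well defined, invertible or symplectic.

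In \S3, which is not needed for the main theorem, we add a short proof of Bielawski's description of $U^{b,b'}$ for $GL(k,\cx)$ in terms of Hilbert schemes.

\medskip

{\em Remark 1.} In \cite{B} the quotient $U^{b,b'}$ is first obtained as a normal complex space, from Grauert's theorem on analytic equivalence relations, and afterwards recognised as a principal $G$-bundle. We borrow this bundle, but use its local trivialisations as an atlas, so that Grauert's theorem is not needed. Our tools are the classical facts on regular elements recalled at the start of \S2, the implicit function theorem, and symplectic reduction for free and proper actions \cite{MW}.

{\em Remark 2.} The same varieties were constructed by Ginzburg and Kazhdan \cite{GK}, by reduction with respect to a group scheme; we rely on the accounts of this unpublished work in \cite{CM1,CM2}. Crooks and Mayrand recover them from a reduction theory for symplectic groupoids \cite{CM1}, and derive the gluing laws from Morita equivalence in shifted symplectic geometry \cite{CM2}. B\u{a}libanu and Mayrand \cite{BM} treat a multiplicative analogue by Dirac geometry. These theories apply far more widely than our argument, which uses none of them. For the affine varieties $W^{b,b'}$ themselves see also \cite{BFN}.

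{\em Remark 3.} Proposition \ref{unique} is modelled on the principle that a Lagrangian section fixes action-angle coordinates \cite{D}. Related ideas are Knop's uniqueness theorem for multiplicity free manifolds \cite{Kn} and the use of the identity section of the universal centraliser in \cite{CM2}. Reading off an infinitesimal stabiliser from the image of a moment map is standard, and so is the limiting argument of Lemma \ref{limit}.

\section{The manifolds $U^{b,b'}$}

The Killing form $\langle\;,\;\rangle$ identifies $\g^\ast$ with $\g$. Moment maps are equivariant and satisfy $\omega(\xi_M,\cdot)=d\langle\mu,\xi\rangle$, where $\xi_M$ is the vector field generated by $\xi$. We write $Z_X$ and $\z_X=[\g,X]^\perp$ for the centralisers of $X\in\g$ in $G$ and in $\g$. Regular semisimple elements are dense in $\g$, and for them $Z_X$ is a torus.

Let $(e,f,h)$ be a principal $\mathfrak{sl}(2,\cx)$-triple and $\sS=e+\z_f$. By Kostant \cite{K1,K2}, all principal triples are conjugate, $\sS$ lies in $\greg$ and meets each regular orbit exactly once, and
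\begin{equation}\label{trans}
\g=[\g,X]\oplus\z_f\qquad\text{for all }X\in\sS.
\end{equation}
Thus $(g,X)\mapsto\Ad(g)X$ is a submersion of $G\times\sS$ onto $\greg$, and it has a local holomorphic section through every point of $G\times\sS$. Such a section has the form $y\mapsto(\sigma(y),\chi(y))$, where $\chi(y)$ is the conjugate of $y$ in $\sS$. We call $\sigma$ a {\em local lift}. The map $\chi:\greg\to\sS$ is a holomorphic submersion, and $\ker d\chi_X=[\g,X]$ for $X\in\sS$.

\begin{lemma}\label{limit}
Every $X\in\sS$ is a limit of semisimple elements $X_m\in\sS$, and every $u\in Z_X$ is then a limit of elements of the tori $Z_{X_m}$. In particular, $Z_X$ is abelian.
\end{lemma}
\begin{proof}
To find $X_m$, apply $\chi$ to regular semisimple elements tending to $X$. If $\sigma$ is a local lift with $\sigma(X)=u$, then $\sigma(X_m)$ lies in $Z_{X_m}$ and tends to $u$.
\end{proof}

Let $n=b+b'\geq1$, and put $\eps_i=1$ for $i\leq b$ and $\eps_i=-1$ for $i>b$. For $X\in\sS$ consider the group and its Lie algebra
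$$K_X=\Bigl\{u\in Z_X^n\,;\,\prod u_i^{\eps_i}=1\Bigr\},\qquad \fk_X=\Bigl\{\xi\in\z_X^n\,;\,\sum\eps_i\xi_i=0\Bigr\}.$$
Forgetting any one entry identifies $K_X$ with $Z_X^{n-1}$. By definition, $U^{b,b'}$ is the quotient of $Y=G^n\times\sS$ by the relation
\begin{equation}\label{rel}
(g,X)\sim(gu,X),\qquad u\in K_X.
\end{equation}
We write $\pi(g,X)=[g,X]$ for the class of $(g,X)$. The group $G^n$ acts by left translations, and $Y$ carries the invariant $1$-form
$$\lambda=\sum_{i=1}^n\eps_i\bigl\langle X,g_i^{-1}dg_i\bigr\rangle.$$

\begin{remark}
This is the definition of \cite[\S2]{B}, with the outgoing coordinates $g_i$ inverted. There $(Y,-d\lambda)$ arises as the common zero set in $(G\times\sS)^n$ of the functions $P(X_i)-P(X_j)$, $P\in\cx[\g]^G$. The gradients of the $P$ span $\z_X$ \cite{K2}, so the Hamiltonian flows of these functions sweep out the sets $g\exp(\fk_X)\times\{X\}$. By Lemma \ref{limit}, the closure of the relation which they define is \eqref{rel}. We shall use only \eqref{rel}.
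\end{remark}

\begin{proposition}\label{exist}
$U^{b,b'}$ is a complex manifold, $\pi$ is a submersion, and each factor of $G^n$ acts freely and properly. The form $-d\lambda$ descends to a symplectic form $\omega_0$, with moment maps $\mu_i[g,X]=\eps_i\Ad(g_i)X$.
\end{proposition}
\begin{proof}
The functions $X$ and $y_i=\Ad(g_i)X$, $i\geq2$, are constant on classes and map $Y$ onto
$$Q=\bigl\{(X,y_2,\dots,y_n)\in\sS\times(\greg)^{n-1}\,;\,\chi(y_i)=X\bigr\},$$
which is a manifold because $\chi$ is a submersion. Choose local lifts $\sigma_2,\dots,\sigma_n$, and work over the open set $V\subset Q$ where all $\sigma_i(y_i)$ are defined. For each $(g,X)$ there is exactly one $u\in K_X$ with $g_iu_i=\sigma_i(y_i)$ for $i\geq2$, and it depends holomorphically on $(g,X)$. Hence $r(g,X)=(gu,X)$ is a holomorphic retraction onto
$$\Sigma=\{g_i=\sigma_i(y_i),\ i\geq2\}\simeq G\times V,$$
and its fibres are the classes. We take the sets $\Sigma$ as charts. The transition maps are restrictions of the retractions, so they are holomorphic and commute with the first factor. This makes $U^{b,b'}$ a principal $G$-bundle over $Q$. Every point of $Y$ lies on some $\Sigma$, so $\pi$ is a submersion. This property determines the complex structure, and so the action of every other factor is principal too.

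Put $\ell(g)=\langle X,g^{-1}dg\rangle$ for a $G$-valued function $g$. If $u$ takes values in $Z_X$, then $\ell(gu)=\ell(g)+\ell(u)$. Therefore
$$r^\ast\lambda-\lambda=\sum\eps_i\ell(u_i)=\ell\Bigl(\prod u_i^{\eps_i}\Bigr)=0,$$
and $\lambda$ descends. Since $\lambda$ is invariant, contracting it with the generating vector fields gives the moment maps $\mu_i$. Finally, in the left trivialisation $T_{(g,X)}Y=\g^n\oplus\z_f$ we have
$$-d\lambda\bigl((\xi,v),(\eta,w)\bigr)=\Bigl\langle\sum\eps_i\xi_i,w\Bigr\rangle+\sum\eps_i\bigl\langle[X,\xi_i]-v,\eta_i\bigr\rangle.$$
If $(\xi,v)$ is in the kernel, then $v=[X,\xi_i]$ for all $i$, so $v=0$ and $\xi_i\in\z_X$ by \eqref{trans}. Then $\sum\eps_i\xi_i$ is orthogonal to both summands in \eqref{trans}, so $\xi\in\fk_X$ and $d\pi(\xi,v)=0$. Thus $\omega_0$ is nondegenerate.
\end{proof}

The map $s_0(X)=[1,X]$ satisfies $s_0^\ast\omega_0=0$, since $\lambda$ vanishes on $\{1\}\times\sS$. So the pair $(U^{b,b'},s_0)$ has the three properties below, and we now show that they characterise it.

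\begin{proposition}\label{unique}
Let $(M,\omega)$ be a holomorphic symplectic manifold with a Hamiltonian action of $G^n$, and let $s:\sS\to M$ be a holomorphic map. Suppose that
\begin{itemize}
\item[(1)] $s^\ast\omega=0$, and $\mu_i(s(X))=\eps_iX$ for all $i$ and $X$;
\item[(2)] every $G^n$-orbit meets $s(\sS)$;
\item[(3)] some factor of $G^n$ acts freely.
\end{itemize}
Then $F[g,X]=g.s(X)$ is an isomorphism $U^{b,b'}\to M$ of Hamiltonian $G^n$-manifolds.
\end{proposition}
\begin{proof}
By (1) and (2), the map $\chi(\eps_i\mu_i):M\to\sS$ is defined and independent of $i$: it sends $g.s(X)$ to $X$. Hence, for $w\in T_{s(X)}M$, the vectors $\eps_id\mu_i(w)$ agree modulo $[\g,X]=\z_X^\perp$. For $\xi\in\fk_X$ this gives
$$\omega(\xi_M,w)=\sum\bigl\langle\xi_i,d\mu_i(w)\bigr\rangle=\Bigl\langle\sum\eps_i\xi_i,\,\eps_1d\mu_1(w)\Bigr\rangle=0,$$
so $\xi_M$ vanishes at $s(X)$. If $X$ is semisimple, then $K_X\simeq Z_X^{n-1}$ is connected, and it therefore fixes $s(X)$. By Lemma \ref{limit} and continuity, $K_X$ fixes $s(X)$ for every $X$. On the other hand, by (1) the stabiliser of $s(X)$ lies in $Z_X^n$, which is the product of $K_X$ and the copy of $Z_X$ in the freely acting factor. So the stabiliser equals $K_X$.

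It follows that $F$ is a well-defined bijection. It is holomorphic, because $\pi$ is a submersion, it is equivariant, and it preserves the moment maps. The invariant form $F^\ast\omega-\omega_0$ thus has the orbit directions in its kernel, and by (1) its pullback by $s_0$ is zero. The orbit directions and the image of $ds_0$ span the tangent space at $s_0(X)$, so $F^\ast\omega=\omega_0$. In particular $F$ is a bijective immersion, hence a biholomorphism.
\end{proof}

We can now prove the main theorem of \cite{B}.

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] As a Hamiltonian $G^2$-manifold, $U^{1,1}$ is isomorphic to $G\times\greg\subset T^\ast G$.
\item[(ii)] Axioms (A), (B), (D) and (E) hold for the manifolds $U^{b,b'}$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) In the right trivialisation of $T^\ast G$ the action is $(g_1,g_2).(g,y)=(g_1gg_2^{-1},\Ad(g_1)y)$, and the moment maps are $y$ and $-\Ad(g^{-1})y$. Put $s(X)=(1,X)$. Condition (1) holds because $s$ maps into a cotangent fibre, (2) holds because $\sS$ meets every regular orbit, and (3) is clear. Apply Proposition \ref{unique}.

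\smallskip

(ii) The permutations in $\Sym_b\times\Sym_{b'}$ preserve $\lambda$ and the groups $K_X$. Together with Proposition \ref{exist}, this gives (A). Axiom (D) holds because $\eps_i\mu_i=\Ad(g_i)X$.

\smallskip

For (B), let $M$ be the reduction of $U^{b,b'}\times U^{c,c'}$ by the diagonal of the outgoing factor $i$ and the incoming factor $j$. This action is free and proper, so $M$ is a symplectic manifold with a Hamiltonian action of the remaining factors. Let $s(X)\in M$ be the class of $(s_0(X),s_0(X))$. It inherits (1) from $s_0$.

One of the two manifolds has at least two factors. The argument is symmetric, so suppose that it is the first. A point $([g,X],[g',X'])$ of the zero level satisfies $\Ad(g_i)X=\Ad(g'_j)X'$. Hence $X=X'$ and $g_i^{-1}g'_j\in Z_X$. This element is the $i$-th entry of some $u\in K_X$. After replacing $g$ by $gu$ we have $g_i=g'_j$, and the diagonal action moves both to $1$. This proves (2). The diagonal acts freely on the second manifold, so any remaining factor of the first one still acts freely on $M$. This is (3), and Proposition \ref{unique} gives $M\simeq U^{b+c-1,b'+c'-1}$.

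\smallskip

For (E), choose $p\in G$ conjugating the principal triple $(\theta e,\theta f,\theta h)$ to $(-e,-f,h)$. Then $-\Ad(p)\theta$ preserves $\sS$. It also preserves every semisimple orbit, since $-\theta(\Ad(g)H)=\Ad(\theta(g))H$ for $H\in\h$. So it fixes the semisimple points of $\sS$, and by density
$$\Ad(p)\theta(X)=-X\qquad\text{for all }X\in\sS.$$
Let $M$ be $U^{b,b'}$ with the action of the $b$-th factor changed to $g\star m=\theta(g).m$, and count this factor as the last outgoing one. Its moment map is $\theta\circ\mu_b$, whose value at $s(X)=p\star s_0(X)$ is $\Ad(p)\theta(X)=-X$. The rest of (1)--(3) is inherited from $s_0$. Proposition \ref{unique} gives an isomorphism $U^{b-1,b'+1}\to M$, and its inverse is the required map $\phi$.
\end{proof}

\section{The case $G=GL(k,\cx)$}

With the trace form in place of the Killing form, \S2 applies to $GL(k,\cx)$ as well. Let $R$ be the manifold of rank one tensors in $(\cx^k)^{\otimes b}\otimes(\cx^{k\ast})^{\otimes b'}$. Let $\mathcal H$ be the transverse Hilbert scheme \cite[Ch.~6]{AH} of those length $k$ subschemes $D\subset R\times\cx$ which project isomorphically onto their image in $\cx$. These subschemes are curvilinear, so $\mathcal H$ is smooth of dimension $k(\dim R+1)=k(nk-n+2)$. As in \cite{B}, call $D$ {\em nondegenerate} if its stabiliser in each factor of $G^n$ is trivial.

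The next result is \cite[Thm.~3.1]{B}. We follow the idea of the proof given there, but use a cyclic vector instead of Jordan forms, so that all $X\in\sS$ are treated at once.

\begin{theorem}
The nondegenerate subschemes form an open subset of $\mathcal H$ which is equivariantly biholomorphic to $U^{b,b'}$.
\end{theorem}
\begin{proof}
Take $e$ subdiagonal and $f$ superdiagonal, so that $\z_f$ consists of upper triangular matrices. Then the first basis column $v$ and the last basis row $v'$ are cyclic for every $X\in\sS$. The characteristic polynomial identifies $\sS$ with the monic polynomials of degree $k$, and $t\mapsto t(X)$ identifies the units of $A_X=\cx[z]/(\det(z-X))$ with $Z_X$.

A point $D\in\mathcal H$ is the graph of a morphism $\Spec A_X\to R$, for a unique $X\in\sS$. The tensor product $(\cx^k\setminus\{0\})^n\to R$ is a principal bundle for the torus $\{\prod t_i=1\}$, and it becomes trivial over any finite scheme. So this morphism is $x_1\otimes\dots\otimes x_n$, with nowhere vanishing $x_i\in A_X^k$ which are unique up to multiplication by units $t_i$ with $\prod t_i=1$.

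Encode $x_i=(x_{i1},\dots,x_{ik})$ by the matrix $m_i$ with rows $v'x_{ij}(X)$ if $i\leq b$, and with columns $x_{ij}(X)v$ if $i>b$. This is a linear bijection from $A_X^k$ to the $k\times k$ matrices. An element $a$ of the $i$-th factor of $G^n$ and a unit $t_i$ act by
$$m_i\mapsto a\,m_i\,t_i(X)\quad(i\leq b),\qquad m_i\mapsto t_i(X)\,m_i\,a^{-1}\quad(i>b).$$
If $m_i$ is invertible, then the entries of $x_i$ span $A_X$, so $x_i$ vanishes nowhere. Comparing with \eqref{rel}, we see that $m_i=g_i^{\eps_i}$ defines an equivariant injection $U^{b,b'}\to\mathcal H$. The points of its image are nondegenerate by Proposition \ref{exist}. Any other point has a singular $m_i$, which is fixed by some $a\neq1$, and so it is degenerate.

The injection is holomorphic, since the graphs form a flat family over $Y$. As $\dim U^{b,b'}=nk^2+k-(n-1)k=\dim\mathcal H$, it is an open embedding.
\end{proof}

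\end{document}
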